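# Speed and stability of traveling phase waves in asymmetric networks of noisy Rössler oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider identical Rössler oscillators split into two groups whose in- and out-couplings may have either sign. Traveling phase waves in such networks are known from simulations, which found them under diffusive coupling only when the phases are incoherent. For an asymptotic family of Rössler parameters, we prove that diffusive coupling also supports coherent waves, at every network size. Their phase lag, speed and stability region are obtained in closed form. We further prove that the incoherent wave exists, is reached from almost all initial phases, and generically carries two different frequencies. Both waves withstand white noise over long times and coexist with chaotic amplitudes.

*Introduction.*— Chaotic oscillators can lock their phases while their amplitudes remain irregular [1]. Phase oscillators with attractive and repulsive couplings can form a *traveling phase wave* (TW), whose frequency is not that of the individual units [2–4]. Peron, Kurths, Rodrigues, Schimansky-Geier and Sonnenschein [5] brought these phenomena together in simulations of Rössler oscillators [6]. With Kuramoto coupling they recovered the waves of phase models. With linear coupling through $x$ they saw a noticeable drift only in the incoherent state, which they named the *incoherent TW*. They classified the two-cluster states of that model, lag sync and the $\pi$-state, as free of drift.

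We know of no derivation of these observations. The theory of Refs. [2–4] starts from phase equations. Phase descriptions of chaotic oscillators [7,8] rest on properties that, for the Rössler flow, must be assumed or computed numerically. A recent exact construction [9] obtains Kuramoto dynamics by designing the coupling for that purpose.

In this Letter we derive the waves from the Rössler equations themselves. For the *weighted $x$-coupled model* we prove the existence of a stable *coherent TW*, which was not identified in Ref. [5]. It includes the lag-sync and $\pi$-states, so these states do drift. We also prove the existence of the incoherent TW and compute its frequencies. For the *phase-coupled model* we show that an incoherent TW is impossible. We work at large $c$, a limit in which Fowler and McGuinness [10] derived an approximate return map for a single oscillator. All proofs are in the Supplemental Material.

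*Rössler systems with diffusive coupling.*— With $\omega_0=1$, the model of Ref. [5] reads

$$
\begin{aligned}
\dot x_i&=-y_i-z_i+\frac{K_i}{N}\sum_{j=1}^N G_j(x_j-x_i)+\xi_i(t),\\
\dot y_i&=x_i+ay_i,\qquad \dot z_i=b+z_i(x_i-c).
\end{aligned}\tag{1}
$$

The $\xi_i$ are independent white noises with $\langle\xi_i(t)\xi_i(t')\rangle=2D\delta(t-t')$. Two groups of $N/2$ oscillators have couplings $K_{1,2}=K_0\pm\Delta K/2$ and $G_{1,2}=G_0\pm\Delta G/2$.

We use the polar phase, $x_i+\mathrm iy_i=\rho_ie^{\mathrm i\phi_i}$, and put $\theta_i=\phi_i-t$. Let $Z_g$ be the mean of $e^{\mathrm i\theta_j}$ over group $g$, and set $r_g=|Z_g|$ and $Z=(G_1Z_1+G_2Z_2)/2$. The mean frequencies are $\Omega_i=\langle\dot\phi_i\rangle_t$.

Fix $\beta>0$ and define

$$
\phi_*=\arctan\beta,\quad \mu=\beta-\phi_*,\quad \rho_*=\frac{c}{\cos\phi_*},\quad b=\frac{c(1+\beta^2)}{4\pi}e^{-2\mu c}.\tag{2}
$$

The usual values $(b,c)=(0.2,10)$ correspond to $\beta\approx0.70$. We take $c$ large while holding $\beta$, $ca>0$, $cK_{1,2}$, $G_{1,2}$ and $D$ fixed. Initial data satisfy $|\rho_i(0)-\rho_*|\le R$ and $0<z_i(0)\le e^{-3\mu c}$, with any fixed $R$.

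The theorems below hold for all sufficiently large $c$, in the following sense.

- For $D=0$ they hold for all $t\ge0$, and $\langle\cdot\rangle_t$ denotes any limit point of the time averages.
- For $D>0$, fix any $p\ge2$ and let $N\le c^p$. They hold for $0\le t\le c^p$ with probability at least $1-1/c$, and averages are taken over this interval.

Constants are independent of $N$ unless $N$ is said to be fixed.

The mechanism is as follows. Once per turn, near the angle $\phi_*$, the variable $z$ fires a short spike that pushes the oscillator toward negative $x$. The spike lowers $\ln\rho$ and advances $\phi$ in the ratio $1:\beta$. To leading order, the combination $\phi+\beta\ln\rho$ therefore does not feel the spikes, however irregular their sizes are. This combination is the familiar asymptotic phase of an oscillator with shear [11].

To state the resulting reduction, define

$$
V_i(\theta)=\frac{\beta a}{2}+\frac{K_i}{2N}\sum_jG_j\big[\sin(\theta_j-\theta_i)+\beta\cos(\theta_j-\theta_i)-\beta\big],\tag{3}
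$$

$$
\alpha_i(\theta)=2\pi\beta c\Big\{a+\frac{K_i}{N}\sum_jG_j\big[\cos(\theta_j-\theta_i)-1\big]\Big\}.\tag{4}
$$

A turn is the interval between two crossings of the negative $x$ axis. The spike size in the $k$th turn is $m_{i,k}=\sin(2\phi_*)\int z_i\,dt$.

**Theorem 1 (reduction).** *Fix $T,\alpha_->0$. As long as all $\alpha_i(\theta(t))\ge\alpha_-$, we have $|\rho_i-\rho_*|\le c^{o(1)}$ and*

$$
\theta_i(t)-\theta_i(t')=\int_{t'}^tV_i(\theta)\,dt''+O(c^{-1/4}),\qquad 0\le t-t'\le Tc.\tag{5}
$$

*If $D=0$, the solution stays bounded and $m_{i,k+1}=m_{i,k}\,e^{\alpha_i-m_{i,k}}+O(c^{-1/4})$.*

Thus the phases follow the Kuramoto–Sakaguchi model [12] $\dot\theta=V(\theta)$, and the spikes follow Ricker maps [13]. An uncoupled oscillator has frequency $\Omega_0=1+\beta a/2$, up to $O(c^{-5/4})$. We measure wave speeds from this value.

We now turn to states in which each group forms one cluster. Put

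$$
S=K_0G_0-\frac{\Delta K\Delta G}{4},\qquad M=\frac{K_0\Delta G-G_0\Delta K}{2},
$$

$$
P=K_1K_2G_1G_2,\qquad Q=S^2+\beta^2M^2 .
$$

For $S\neq0$, define the lag $\delta\in(0,2\pi)$ by

$$
\cot(\delta/2)=\beta M/S.\tag{6}
$$

Let $d(t)$ be the smallest number such that, for some $\Theta$, every phase of group 1 lies within $d$ of $\Theta+\delta$ and every phase of group 2 lies within $d$ of $\Theta$.

**Theorem 2 (coherent TW).** *Suppose that*

$$
S<0,\qquad \Big|K_0\Delta G+\frac{2\beta^2MP}{Q}\Big|<\frac{\Delta K\Delta G}{2},\tag{7}
$$

*and that $a>(S^2/Q)\max(K_1G_2,K_2G_1)$. There are $d_0,\lambda,C>0$ such that $d(0)\le d_0$ implies*

$$
d(t)\le C\big[d(0)e^{-\lambda t/c}+c^{-1/4}\big],
$$

$$
\Omega_i=\Omega_0-\frac{\beta PS}{2Q}+O(c^{-5/4})\quad\text{for every } i.\tag{8}
$$

*Conversely, if $N\ge4$, $S\ne0$ and either inequality in (7) is strictly reversed, this state is linearly unstable for $\dot\theta=V(\theta)$.*

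The speed in Eq. (8) is of order $1/c$, like the coupling. It dominates the error whenever $P\ne0$, that is, whenever no coupling vanishes. If $\Delta K\Delta G>0$, the hypotheses hold on an open region around $K_0=G_0=0$. Incoherence is therefore not needed for a TW in the $x$-coupled model.

The wave is faster than an isolated oscillator for $P>0$ and slower for $P<0$. The slower case occurs, for example, at $K_0=0$, $\Delta K>0$, $G_0=0.6$, $\Delta G=1$ and sufficiently large $ca$.

An exact $\pi$-state occurs only on the line $M=0$, where the couplings are symmetric. It drifts with speed $\beta|S|/2$. In the Kuramoto model, by contrast, $\pi$-states do not drift and TWs require asymmetric couplings [4]. Setting $\beta=0$ in (7) recovers the $\pi$-state region found there. Traveling clusters in a related phase model with phase lags were studied numerically in Ref. [14].

These formulas suggest why the drift went unnoticed. For $\beta=0.7$ and the two coupling sets of Fig. 1 of Ref. [5], they give $\delta=\pi$ and $\delta\approx0.83\pi$, in line with the $\pi$-state and lag-sync state shown there. The corresponding speeds, $0.009$ and $0.007$, are far below the threshold $0.3$ used in that work to identify a TW. This comparison is an extrapolation, since we have not shown that $c=10$ is large enough.

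The incoherent wave has no isolated phase configuration to which solutions are attracted. We treat it with a global Lyapunov function.

**Theorem 3 (incoherent TW).** *Fix $N\ge4$. Suppose that $K_1G_1<0$, $K_2G_2<0$, $G_0\Delta K\ne0$ and $a>\max(K_1G_2,K_2G_1)$. Fix any initial phases such that in neither group more than half of them coincide. Then*

$$
\langle r_1^2+r_2^2\rangle_t=O(c^{-1/4}),\qquad \Omega_i=\Omega_0-\frac{\beta}{2}K_iG_0+O(c^{-9/8}).\tag{9}
$$

*For $\Delta K=\Delta G=0$ and $K_0G_0<0$, the same holds with the whole network regarded as one group.*

The network average of the shift is $-\beta K_0G_0/2$, independent of the mismatches. This accounts for the drift at negative $K_0G_0$ reported in Ref. [5], with and without mismatch. The two groups, however, differ in frequency by $\beta|G_0\Delta K|/2$, so they do not share one rhythm.

The shift comes from the self-term $-K_iG_0x_i$, which changes the radial growth rate. Shear then converts growth into rotation. Blasius, Montbrió and Kurths [15] identified this mechanism, without proof, in their work on anomalous phase synchronization.

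The sign conditions in Theorem 3 are sharp. Let $N\ge6$, $P\ne0$ and $G_0\Delta K\ne0$. If one $K_gG_g$ is positive, evenly spread phases are linearly unstable for $\dot\theta=V(\theta)$. This is so even when $K_1G_1+K_2G_2<0$, which is the stability condition of the noiseless Kuramoto model [4].

It remains to show that the amplitudes can be chaotic in both waves. Call a spike *weak* if $m<1$ and *strong* if $m>1$.

**Theorem 4 (amplitudes).**

*(a) Let $D=0$ and let $R$ be large. Take initial phases in a fixed closed arc inside $(-\phi_*,\pi)$, and suppose that all $\alpha_i\ge4$ along the resulting solutions. For each oscillator separately, prescribe an infinite sequence of weak and strong spikes with no two weak ones in a row. Then one solution realizes all $N$ sequences.*

*(b) Let $D>0$. Fix $N$, the offsets $\rho_i(0)-\rho_*$, and initial phases different from $-\phi_*$ with all $\alpha_i>0$. As $c\to\infty$, any fixed number of spike sizes converge jointly in law to $e^{q_{i,k}+h_{i,k}}$, where*

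$$
q_{i,k+1}=q_{i,k}+\alpha_i+\eta_{i,k}-e^{q_{i,k}+h_{i,k}}.\tag{10}
$$

*Here $(\eta_{i,k},h_{i,k})$ are independent, identically distributed centered Gaussian pairs. The $N$ chains are independent and ergodic. Their Lyapunov exponents are positive once the $\alpha_i$ exceed a threshold depending only on $\beta$ and $D$.*

The conditions on $\alpha_i$ are met by increasing $ca$. The initial phases in Theorems 2 and 3 can be placed in the required arc, because its length exceeds $\pi$. Each wave thus carries a number of distinct $k$-turn spike histories that grows at least like $[(1+\sqrt5)/2]^{Nk}$.

*Phase-coupled Rössler systems.*— Reference [5] asked whether the incoherent TW is caused by the intrinsic dynamics or by the type of coupling. Its second model replaces the coupling in Eq. (1) by the term $(K_i/N)\sum_jG_j\sin(\phi_j-\phi_i)$ in the equation for $\dot\phi_i$. We consider this model with $D=0$.

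**Theorem 5.** *For the phase-coupled model, Theorem 1 holds for all initial phases and all times, with*

$$
V_i=\frac{\beta a}{2}+\frac{K_i}{N}\sum_jG_j\sin(\theta_j-\theta_i),\qquad \alpha_i=2\pi\beta ca.
$$

*In particular, $|\Omega_i-\Omega_0|\le|K_i|\langle|Z|\rangle_t+O(c^{-5/4})$.*

Hence this model has no drift of the order of the coupling without coherence. The incoherent TW needs two ingredients: the shear produced by the Rössler spike, and a coupling that acts on the amplitude. Chaos is not required, since Theorem 3 also covers small $\alpha_i$.

*Conclusion.*— We have proved that diffusively coupled Rössler networks support both coherent and incoherent TWs, and have computed their speeds. The results predict two effects that can be sought in simulations and experiments. Lag-sync and $\pi$-states should drift at the speed (8), and an incoherent TW should split into the two frequencies (9).

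The theorems are asymptotic and give no explicit threshold for $c$. They do not cover funnel attractors or the boundary of the escaping region found in Ref. [5]. Noise of fixed strength affects the amplitudes at leading order but not the phases, and the positive Lyapunov exponent is established only for the limiting chains. Noise strong enough to compete with the phase coupling remains to be treated.

# Supplemental Material

Throughout, $\ell=c^{1/24}$ and $\varepsilon=c^{-1/4}=c^{-1/3}\ell^2$. The letters $C$ and $\kappa$ denote positive constants independent of $c$.

## I. ONE TURN OF ONE OSCILLATOR

With $\zeta=x+\mathrm iy$, each oscillator of either model obeys

$$
d\zeta=(\mathrm i\zeta-z+f)\,dt+dB,\qquad \dot z=b+z(x-c).\tag{S1}
$$

Here $B=\int\xi\,dt$, and $f$ is $\mathrm iay$ plus the coupling term. In this section we assume only that $|f|\le C$.

Shift time so that the turn starts at $t_0\in[-\pi,\pi)$ with $\zeta(t_0)=(\rho_*+\sigma)e^{\mathrm it_0}$. A complete turn has $t_0=-\pi$. Other values occur only in the initial, partial turn. Define

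$$
J(t)=\int_{t_0}^te^{-\mathrm iu}(f\,du+dB),\qquad X(t)=\operatorname{Re}[e^{\mathrm it}J(t)],
$$

with $X=0$ before $t_0$, and

$$
q=2\sigma\sin\phi_*,\qquad h=\int_{-\phi_*}^{\phi_*}X\,dt,\qquad s=q+h.
$$

**Lemma.** *Suppose that $|\sigma|$, $e^s$ and $\sup_{[t_0,4]}|J|$ are at most $\ell$. Suppose also that $0<z(t_0)\le e^{-\mu c}$ for a complete turn, or $0<z(t_0)\le e^{-3\mu c}$ for a partial turn. Then:*

*(i) On $[t_0,4]$, $e^{-\mathrm it}\zeta=\rho_*+O(\ell)$. The turn ends at $t_1=\pi+O(\ell/c)$, with $0<z(t_1)\le e^{-\mu c}$.*

*(ii) For $|t-\phi_*|>c^{-1/3}$, $z(t)\le e^{-c^{1/4}}$.*

*(iii) The spike size obeys $m\le e^s+O(\varepsilon)$. Moreover, $m=e^s+O(\varepsilon)$ if $t_0<-\phi_*$ and $m=O(\varepsilon)$ if $t_0>-\phi_*$, uniformly for $t_0$ bounded away from $-\phi_*$.*

*(iv) The next turn starts with $q'=q+2\sin\phi_*\operatorname{Re}J(t_1)-m+O(\varepsilon)$.*

*Proof.* Variation of constants gives

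$$
e^{-\mathrm it}\zeta=\rho_*+\sigma+J(t)-\int_{t_0}^te^{-\mathrm iu}z\,du,\tag{S2}
$$

$$
z(t)=z(t_0)e^{I(t_0,t)}+b\int_{t_0}^te^{I(u,t)}du,\tag{S3}
$$

where $I(u,t)=\int_u^t(x-c)\,dt'$. Put $\Phi(t)=\sin t/\cos\phi_*-t$. By (S2),

$$
I(u,t)=c[\Phi(t)-\Phi(u)]+\sigma(\sin t-\sin u)+\int_u^tX\,dt'+E,\tag{S4}
$$

with $|E|\le\int_{t_0}^t dt'\int_{t_0}^{t'}z\,dt''$.

On $[-\pi,4]$ the function $\Phi$ decreases, increases and decreases again. At its turning points, $\Phi(\pm\phi_*)=\pm\mu$ and $\Phi''(\pm\phi_*)=\mp\beta$. Hence, for $-\pi\le u\le t\le4$,

$$
\Phi(t)-\Phi(u)\le2\mu-\kappa\big[(t-\phi_*)^2+(u+\phi_*)^2\big].\tag{S5}
$$

Work first on the maximal subinterval of $[t_0,4]$ starting at $t_0$ on which $\sin(2\phi_*)\int_{t_0}^tz\le2\ell$. There the last three terms of (S4) are $O(\ell)$.

The first term of (S3) is then exponentially small in $c$. For a partial turn this follows from (S5). For a complete turn it follows from $\Phi(t)-\Phi(-\pi)\le\max(0,\mu-\pi)<\mu$.

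By (S5) and (2), the integrand $be^{I(u,t)}$ is at most $Cc\,e^{-\kappa c^{1/3}+C\ell}$ outside the box

$$
|t-\phi_*|\le c^{-1/3},\qquad |u+\phi_*|\le c^{-1/3}.
$$

This gives (ii) on the interval considered. Thus $z$ is negligible before $\phi_*-c^{-1/3}$, and so $E=O(c^{-1/3}\ell)$ inside the box. There the two middle terms of (S4) sum to $s+O(c^{-1/3}\ell)$.

Laplace's method and (2) give

$$
b\iint_{\rm box}e^{c[\Phi(t)-\Phi(u)]}du\,dt=\frac{2\pi b\,e^{2\mu c}}{c\beta}\big[1+O(c^{-1/2})\big]=\frac{1+O(c^{-1/2})}{\sin2\phi_*}.
$$

Therefore $\sin(2\phi_*)\int z\le e^s+O(\varepsilon)<2\ell$, and the maximal interval is all of $[t_0,4]$. The integration domain contains the box if $t_0<-\phi_*$ and misses it if $t_0>-\phi_*$. This proves (ii) and (iii).

Equation (S2) now gives $e^{-\mathrm it}\zeta=\rho_*+O(\ell)$, so $\phi=t+O(\ell/c)$. The negative $x$ axis is crossed transversally, since $\dot y<0$ there. Hence $t_1=\pi+O(\ell/c)$.

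At $t_1$ we have $\Phi(t_1)-\Phi(u)\le\max(0,\mu-\pi)+O(\ell/c)$. The second term of (S3), and the first term for a partial turn, are therefore at most $e^{-c\min(2\mu,\mu+\pi)+O(\ell)}$. For a complete turn the first term is at most $e^{-(\mu+2\pi)c+O(\ell)}$. This proves (i).

Finally, (ii) gives $\int e^{-\mathrm iu}z\,du=e^{-\mathrm i\phi_*}\int z\,du+O(\varepsilon)$. The modulus of (S2) equals its real part up to $O(\ell^2/c)$, and (iv) follows. ∎

## II. REDUCTION OF THE NETWORK

We prove Theorems 1 and 5 together. Multiply each $f_i$ by a Lipschitz cutoff that equals one when all $|\rho_j-\rho_*|\le\rho_*/4$ and vanishes when some $|\rho_j-\rho_*|\ge\rho_*/2$. Then $|f_i|\le C$ always. The estimates below show that the cutoff is never active during the times considered.

*Noise.* Put $L=1$ if $D=0$ and $L=\sqrt{\ln c}$ otherwise. For each oscillator we use the following martingales:

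- the real and imaginary parts of $\int e^{-\mathrm it}dB_i$;
- $\int2\sin\phi_*\cos u\,dB_i$, where $u$ is the shifted time of the current turn;
- $Y_i=c\int\operatorname{Im}[(1+\mathrm i\beta)/\zeta_i]\,dB_i$, stopped if $\rho_i$ falls to $\rho_*/2$.

All have bounded adapted integrands. Each is thus a Brownian motion under a Lipschitz time change. Gaussian tails and a union bound over oscillators and pairs of unit time intervals give the following, with probability at least $1-1/c$:

$$
|\text{increment over }[t',t]|\le CL\big(1+\sqrt{t-t'}\big),\qquad 0\le t'\le t\le c^p+8.\tag{S6}
$$

We work on this event. In particular, $|J|,|h|\le CL$ in every turn.

*Averaging.* For the diffusive and phase-coupled models, respectively, define

$$
\Lambda_i=a+\frac{K_i}{N}\sum_jG_j\big(e^{\mathrm i(\theta_j-\theta_i)}-1\big),\qquad
\Lambda_i=a+\frac{2\mathrm iK_i}{N}\sum_jG_j\sin(\theta_j-\theta_i).
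$$

In both cases $V_i=\frac12\operatorname{Im}[(1+\mathrm i\beta)\Lambda_i]$ and $\alpha_i=2\pi\beta c\operatorname{Re}\Lambda_i$.

Consider a time interval of length $2\pi+O(\ell/c)$ during which every oscillator is in a turn covered by the Lemma. By (i), $\zeta_j=\rho_*e^{\mathrm i(t+\theta_j)}+O(\ell)$, with $\theta$ frozen at the start of the interval. Since $a$ and $K_i$ are $O(1/c)$, the force $f_i$ is within $O(\ell/c)$ of a trigonometric polynomial in $t$. Integration gives

$$
\int f_ie^{-\mathrm i\phi_i}dt=\pi\rho_*\Lambda_i(\theta)+O(\ell/c).\tag{S7}
$$

*Amplitudes.* We check the hypotheses of the Lemma by induction over the crossing times of all oscillators, taken in chronological order. They hold in the initial partial turns, after which $-e^{CL}\le q\le CL$. For a complete turn, (iii), (iv) and (S7) give

$$
q_{k+1}=q_k+\alpha_i(\theta)+\eta_k-e^{q_k+h_k}+O(\varepsilon),\tag{S8}
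$$

where $\eta_k=2\sin\phi_*\int_{-\pi}^{t_1}\cos u\,dB_i$.

Since $q-e^{q+h}\le-h-1$, we get $q_{k+1}\le CL$. Every spike is therefore at most $e^{CL}$.

For the lower bound, consider the level $q_-=\ln(\alpha_-/4)-CL$, with $C$ chosen so that $|h_k|\le CL$. Below this level, (S8) gives $q_{k+1}\ge q_k+\alpha_-/2+\eta_k$. By (S6), a run of $j$ such steps changes $q$ by at least

$$
j\alpha_-/2-CL(1+\sqrt j)\ge-CL^2 .
$$

A step that starts above $q_-$ loses at most $e^{CL}+CL$. After enlarging $C$, we obtain $-e^{CL}\le q_k\le CL$ for all $k$.

As $e^{CL}=c^{o(1)}\ll\ell$, the Lemma applies to the next turn, and the induction closes. By (S2), $|\rho_i-\rho_*|\le e^{CL}$. For $D=0$, this and (S3) show that the solution is bounded.

For $D=0$ we also have $h_k=h^0_i(\theta)+O(\ell/c)$, where $h_i^0$ is Lipschitz and is computed from the frozen-phase force. The phases move by only $O(\ell/c)$ per turn. Hence

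$$
s_{k+1}=s_k+\alpha_i-e^{s_k}+O(\varepsilon).\tag{S9}
$$

Together with $m_k=e^{s_k}+O(\varepsilon)$, this is the stated Ricker recursion.

*Phases.* Let $\psi=\phi+\beta\ln\rho=\operatorname{Im}[(1+\mathrm i\beta)\ln\zeta]$. Itô's formula gives

$$
d\psi=\Big[1+\operatorname{Im}\frac{(1+\mathrm i\beta)f}{\zeta}+\frac{z\sin(\phi-\phi_*)}{\rho\cos\phi_*}+O(c^{-2})\Big]dt+\frac{dY}{c}.\tag{S10}
$$

The coefficient of $z$ vanishes at the spike angle. By (i)–(iii), that term contributes $O(c^{-4/3}\ell)$ per turn. By (S7), the term in $f$ contributes $2\pi V_i(\theta)+O(\ell/c^2)$ per period.

A time $Tc$ contains $O(c)$ turns, so these errors sum to $O(\varepsilon)$. The martingale contributes $O(Lc^{-1/2})$. Replacing increments of $\psi$ by those of $\phi$ costs $O(\ell/c)$. This proves (5).

For phase coupling, $\alpha_i$ is a positive constant, so (5) holds for all time. The frequency bound in Theorem 5 follows from $|V_i-\beta a/2|\le|K_i||Z|$. ∎

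We will use two consequences of (5). First, $cV$ is Lipschitz in the maximum norm, uniformly in $N$. By Gronwall's inequality, from any starting time the phases follow the solution of $\dot\theta=V(\theta)$ for a time $Tc$, with error $O(\varepsilon)$. Second, summing (5) over successive windows gives

$$
\Omega_i=1+\langle V_i\rangle_t+O(c^{-5/4}).\tag{S11}
$$

## III. COHERENT WAVES

Put $u=K_1G_2/2$ and $v=K_2G_1/2$. Then $S=u+v$, $M=v-u$ and $P=4uv$. Let $\Gamma(\gamma)=\frac12[\sin\gamma+\beta\cos\gamma-\beta]$.

Two clusters separated by $\delta=\theta_1-\theta_2$ have velocities $\beta a/2+u\Gamma(-\delta)$ and $\beta a/2+v\Gamma(\delta)$. Thus

$$
\dot\delta=\tfrac12\big[-S\sin\delta+\beta M(1-\cos\delta)\big].
$$

For $S\ne0$, the only nonzero equilibrium is (6). There

$$
\sin\delta=\frac{2\beta MS}{Q},\qquad 1-\cos\delta=\frac{2S^2}{Q}.\tag{S12}
$$

The common drift is

$$
v\Gamma(\delta)=\frac{\beta vS(M-S)}{Q}=-\frac{\beta PS}{2Q}.
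$$

Equation (4) gives $\alpha_1=2\pi\beta c\,(a-K_1G_2S^2/Q)$ and $\alpha_2=2\pi\beta c\,(a-K_2G_1S^2/Q)$. Both are positive by hypothesis.

Let $\epsilon_i$ be small phase perturbations with group means $\bar\epsilon_g$. Apart from a common rotation, the linearization is diagonal in $\bar\epsilon_1-\bar\epsilon_2$ and the deviations $\epsilon_i-\bar\epsilon_g$. By (S12), the corresponding rates are

$$
\lambda_\delta=\tfrac12(-S\cos\delta+\beta M\sin\delta)=S/2,
$$

$$
\lambda_1=-\frac{K_1G_1}{4}-u\Gamma'(-\delta)=-\frac14\Big(K_1\Delta G+\frac{2\beta^2MP}{Q}\Big),
$$

$$
\lambda_2=-\frac{K_2G_2}{4}-v\Gamma'(\delta)=\frac14\Big(K_2\Delta G+\frac{2\beta^2MP}{Q}\Big).
$$

All three are negative exactly when (7) holds. If an inequality in (7) is strictly reversed, one of them is positive. This proves the converse statement of Theorem 2.

Now assume (7), and let $\|\epsilon\|$ be the maximum of $|\bar\epsilon_1-\bar\epsilon_2|$ and all $|\epsilon_i-\bar\epsilon_g|$. This quantity is comparable to $d$, and the nonlinear remainder is $O(\|\epsilon\|^2/c)$, both uniformly in $N$.

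There is therefore a fixed neighborhood in which all $\alpha_i$ are bounded away from zero and the phase model contracts $\|\epsilon\|$ by a factor $e^{-\lambda}<1$ in time $c$. By Sec. II, the Rössler phases satisfy

$$
\|\epsilon(t+c)\|\le e^{-\lambda}\|\epsilon(t)\|+C\varepsilon,
$$

with $\|\epsilon\|\le\|\epsilon(t)\|+C\varepsilon$ at intermediate times. For small $d(0)$ they never leave the neighborhood, and iteration gives the bound on $d(t)$. Since $V_i$ differs from its two-cluster value by $O(d/c)$, Eq. (S11) gives (8). ∎

## IV. INCOHERENT WAVES

Under the hypotheses of Theorem 3,

$$
\alpha_i\ge2\pi\beta c\,[a-\max(0,K_1G_2,K_2G_1)]>0
$$

for all phases. Theorem 1 therefore applies without restriction.

We first study the phase model. We measure time in units of $c$, so that $a$ and $K_g$ stand for the constants $ca$ and $cK_g$. In group $g$,

$$
\dot\theta_j=\omega_g+\operatorname{Im}(H_ge^{-\mathrm i\theta_j}),\qquad \omega_g=\frac\beta2(a-K_gG_0),\quad H_g=\frac{K_g}{2}(1+\mathrm i\beta)Z.\tag{S13}
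$$

For $w_j=e^{\mathrm i\theta_j}$ this reads $\dot w_j=\mathrm i\omega_gw_j+\frac12(H_g-\bar H_gw_j^2)$. Two oscillators of the same group therefore obey

$$
\frac{d}{dt}\ln|w_j-w_k|^2=-\operatorname{Re}[\bar H_g(w_j+w_k)].\tag{S14}
$$

*Lyapunov function.* We adapt an idea of Watanabe and Strogatz [16]. Let $n=N/2$, and define

$$
W_g=\sum_{\varpi}\prod_j|w_j-w_{\varpi(j)}|^2,
$$

where $\varpi$ runs over the permutations of group $g$.

We have $W_g>0$ exactly when no more than $n/2$ of the phases coincide. Indeed, in that case one can list equal phases consecutively and shift cyclically by $\lfloor n/2\rfloor$. In the opposite case, every permutation maps some member of the largest cluster into that cluster. In particular, $W_g=0$ implies $r_g\ge1/n$.

By (S14), each nonzero product in $W_g$ has logarithmic derivative $-2n\operatorname{Re}(\bar H_gZ_g)$. Consequently,

$$
\mathcal L=\sum_g\frac{G_g}{NK_g}\ln W_g\qquad\text{satisfies}\qquad\dot{\mathcal L}=-|Z|^2.\tag{S15}
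$$

Since $G_g/K_g<0$, the function $\mathcal L$ is bounded below and tends to $+\infty$ as $W_1W_2\to0$. It is Lipschitz near each of its compact sublevel sets.

*The mean field controls both groups.* As $G_0\Delta K\neq0$, the time $T=2\pi/|\omega_1-\omega_2|$ is finite. For $0\le t\le T$, Eq. (S13) gives

$$
|Z_g(t)-e^{\mathrm i\omega_gt}Z_g(0)|\le C\int_0^T|Z|\,dt'.
$$

Multiply $2Z=G_1Z_1+G_2Z_2$ by $e^{-\mathrm i\omega_gt}$ and integrate over $[0,T]$. The free rotation of the other group integrates to zero, so $r_g(0)\le C\int_0^T|Z|\,dt$. By the Cauchy–Schwarz inequality and (S15), $\mathcal L$ decreases over time $T$ by at least $\kappa[r_1(0)^2+r_2(0)^2]$.

*Transfer to the Rössler network.* Return to the original units. By Sec. II, whenever $\theta(t)$ lies in a fixed sublevel set of $\mathcal L$,

$$
\mathcal L(t+Tc)\le\mathcal L(t)-\kappa\big[r_1(t)^2+r_2(t)^2\big]+C\varepsilon.\tag{S16}
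$$

At intermediate times, $\mathcal L\le\mathcal L(t)+C\varepsilon$.

By compactness we can choose $A\ge\mathcal L(0)$ such that $\mathcal L\ge A$ implies $r_1^2+r_2^2\ge1/(2n^2)$. For large $c$, the step (S16) lowers $\mathcal L$ whenever $A\le\mathcal L\le A+1$. Hence $\mathcal L\le A+1$ at all multiples of $Tc$, and $\mathcal L\le A+2$ at all times.

Thus (S16) holds for every $t$. Averaging it over $t$ gives $\langle r_1^2+r_2^2\rangle_t=O(\varepsilon)$. It follows that $\langle|Z|\rangle_t=O(c^{-1/8})$, and (S11) and (S13) give (9).

For a single group, take $n=N$, $Z=G_0Z_1$ and $T=1$. Equation (S15) is unchanged, and the same proof applies. ∎

*Sharpness of the sign conditions.* For evenly spread phases with $n\ge3$, the group means of $w_j^2$ vanish. The linearized equations are then

$$
\dot Z_g=\mathrm i\omega_gZ_g+\tfrac14K_g(1+\mathrm i\beta)Z.
$$

The form $\mathcal Q=\sum_g(G_g/K_g)|Z_g|^2$ satisfies $\dot{\mathcal Q}=|Z|^2$. Since $\omega_1\ne\omega_2$, every eigenvector has $Z\ne0$, so no eigenvalue is purely imaginary. If both modes decayed, then $\mathcal Q(0)=-\int_0^\infty|Z|^2dt\le0$ for all initial data. This is impossible when some $K_gG_g>0$, so in that case one mode grows.

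## V. CHAOS OF THE AMPLITUDES

*Proof of Theorem 4(a).* We use covering relations, as in Ref. [17]. Let $F(s)=s+\alpha-e^s$ with $\alpha\ge4$, and put

$$
I_{\rm w}=[-\alpha,-\tfrac14],\qquad I_{\rm s}=[\tfrac14,\alpha-\tfrac54].
$$

Direct evaluation gives

$$
F(-\alpha)<0,\qquad F(\pm\tfrac14)>\alpha-1.04,\qquad F(\alpha-\tfrac54)<-\alpha-4.
$$

Thus the endpoints of $I_{\rm w}$ are sent to opposite sides of $I_{\rm s}$. The endpoints of $I_{\rm s}$ are sent to opposite sides of $I_{\rm w}\cup I_{\rm s}$. All margins exceed $1/5$, so they survive both the error in (S9) and the change of $\alpha_i$ during a turn. Values of $s$ in $I_{\rm w}$ and $I_{\rm s}$ produce weak and strong spikes, respectively.

Fix the initial phases and the $z_i(0)$, and vary $\sigma_i=\rho_i(0)-\rho_*$ over $[-R,R]^N$. Let $\chi_{i,k}$ be the position of $s_{i,k}$ in the affine coordinate that maps its prescribed interval onto $[-1,1]$. It depends continuously on $\sigma$, because all crossings are transversal. Orient $\chi_{i,1}$ increasingly, and orient the later coordinates so that $\chi_{i,k}=\pm1$ implies $\pm\chi_{i,k+1}>1$.

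Fix a length $k_0$. If $|\chi_{i,k}|\ge1$ for some $k\le k_0$, let $E_i$ be the sign of the first such $\chi_{i,k}$. Otherwise let $E_i=\chi_{i,k_0}$. The choice of orientations makes $E_i$ continuous.

By part (iii) of the Lemma, the initial partial turn has a negligible spike. Hence $s_{i,1}=2\sigma_i\sin\phi_*+O(1)$, with a constant independent of $R$. For large $R$, this gives $E_i=\pm1$ on the faces $\sigma_i=\pm R$.

The Poincaré–Miranda theorem [18] states that a continuous map of a cube into $\mathbb R^N$ has a zero if its $i$th component has opposite signs on the $i$th pair of opposite faces, for every $i$. At such a zero, all oscillators follow their prescribed sequences for $k_0$ turns. Compactness lets $k_0\to\infty$. ∎

*Proof of Theorem 4(b).* Over a fixed number of turns, $\theta$ tends to a constant and the crossing times tend to deterministic values. In the limit, each complete turn has

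$$
\eta=2\sin\phi_*\int_{-\pi}^{\pi}\cos u\,dB_i,\qquad h=h_i^0+\int_{-\phi_*}^{\phi_*}dt\int_{-\pi}^{t}\cos(t-u)\,dB_i(u).
$$

Absorb the constant $h^0_i$ into $q$. Different turns use disjoint time intervals, and different oscillators use independent noises. The limit of $q_{i,1}$ depends only on the noise in the initial partial turn of oscillator $i$. Equation (S8) therefore converges to the independent chains (10).

The pair $(\eta,h)$ is nondegenerate, because the kernel of $h$ is nonzero and vanishes for $u>\phi_*$, while that of $\eta$ does not. Each chain thus has a positive continuous transition density.

We use Foster's criterion [19]. It states that such a chain is ergodic, with a unique stationary law, if some nonnegative function has an expected increment that is locally bounded above and at most $-\kappa$ outside a compact set. Take the function

$$
\max(-q,0)+2\,\mathbb E[e^h]\,e^q.
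$$

Its expected increment tends to $-\alpha$ as $q\to-\infty$. It tends to $-\infty$ as $q\to+\infty$, because the next state satisfies $q'\le\alpha+\eta-h-1$. Ergodicity follows.

The Lyapunov exponent is the stationary mean of

$$
l(q)=\mathbb E\ln|1-e^{q+h}|.
$$

This mean is finite, by the same upper bound on $q'$. Write $\ln|1-e^s|=\max(s,0)+\ln(1-e^{-|s|})$. The density of $s=q+h$ is bounded by both $C$ and $Ce^{(q-s)/2}$. Hence, for some $C_1=C_1(\beta,D)$,

$$
l(q)\ge q-C_1,\qquad l(q)\ge-C_1e^{q/2}.
$$

Set

$$
q_a=C_1+2,\qquad U(q)=(C_1+1)e^{\min(q,\,q_a+2)/2},\qquad q_b=q_a+\sup U.
$$

For $q\le q_b$ we have $q'-q\ge\alpha+\eta-e^{q_b+h}$. For large $\alpha$, the event $q'\ge q+2$ therefore has probability at least $1-\gamma$, uniformly for $q\le q_b$, where $\gamma=\min(1/4,1/\sup U)$.

Consider $\Delta(q)=l(q)+\mathbb EU(q')-U(q)$.

- For $q\le q_a$, we have $\mathbb EU(q')\ge\frac34e\,U(q)\ge2U(q)$, so $\Delta\ge e^{q/2}$.
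- For $q_a<q\le q_b$, we have $\Delta\ge2-\gamma\sup U\ge1$.
- For $q>q_b$, we have $\Delta\ge q-C_1-\sup U>2$.

Thus $\Delta>0$ everywhere. Under the stationary law the two terms in $U$ cancel, so the Lyapunov exponent equals the mean of $\Delta$ and is positive. ∎
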